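\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\intercal}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\mA}{\mat{A}}
\newcommand{\mB}{\mat{B}}
\newcommand{\mC}{\mat{C}}
\newcommand{\mD}{\mat{D}}
\newcommand{\mF}{\mat{F}}
\newcommand{\mG}{\mat{G}}
\newcommand{\mH}{\mat{H}}
\newcommand{\mJ}{\mat{J}}
\newcommand{\mL}{\mat{L}}
\newcommand{\mM}{\mat{M}}
\newcommand{\mP}{\mat{P}}
\newcommand{\mQ}{\mat{Q}}
\newcommand{\mR}{\mat{R}}
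\newcommand{\mX}{\mat{X}}
\newcommand{\hF}{\widehat{\mF}}
\newcommand{\hX}{\widehat{\mX}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\sch}[1]{\norm{#1}_{2t}^{2t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{Supp}

\title{Concentration of polynomial random matrices\\ via a two-point inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rajendran and Tulsiani [SODA 2023] bounded the Schatten moments of a matrix
whose entries are polynomials in independent random variables, in terms of a
few block matrices built from its coefficients. Their proof extends the matrix
Efron-Stein inequality by means of exchangeable pairs and inner kernels. Later
proofs of bounds of this kind combine decoupling with repeated use of a matrix
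Khintchine or Rosenthal inequality.

\medskip

We give a short, self-contained proof of their main theorem which uses none of
these tools. It rests on one inequality: for a random sign $\eps$, the expected
$2t$-th power of the Schatten $2t$-norm of $\mA+\eps\mB$ does not decrease when
the matrix is replaced by the deterministic matrix
$\left[\begin{smallmatrix}\mA&\rho\mB\\ \rho\mB&0\end{smallmatrix}\right]$,
where $\rho^2=t-1/2$. We prove this by computing one derivative. Applying it to
each variable in turn settles the Rademacher case, and symmetrization gives
the general case.

\medskip

The proof also improves the bounds. For polynomials of total degree $d_p$ and
individual degree $d$, the factor $Ct^2dd_p^4$ in the general theorem becomes
$64td$, and the factor $16td_p$ in the Rademacher theorem becomes $16t$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

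The analysis of a spectral algorithm, or of a Sum-of-Squares lower bound, often
comes down to the norm of a random matrix that depends polynomially on the
input. Graph matrices~\cite{AMP16,JPRTX21} are the standard example: each entry
is a sum of products of edge variables of a random graph. Rajendran and
Tulsiani~\cite{RT23} proved a general moment bound for such matrices, valid for
every product distribution with finite moments. The purpose of this paper is to
give an elementary proof of that bound.

\paragraph{Matrix-valued polynomial functions.}
Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates, and let $\mF(Z)$ be a
matrix whose entries are polynomials of total degree at most $d_p$ and of degree
at most $d$ in each variable. The main theorem of~\cite[Theorem~6.7]{RT23} says
that for every integer $t\ge1$,
\begin{equation}\label{eq:RT}
\EE\sch{\mF-\EE\mF}~\le~\sum_{a,b\ge0,\ a+b\ge1}
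(Ct^2dd_p^4)^{(a+b)t}\,\EE\sch{\mF_{a+b,a,b}},
\end{equation}
where $C$ is an absolute constant and $\norm{\cdot}_{2t}$ is the Schatten norm.
Each $\mF_{a+b,a,b}$ is a deterministic matrix of coefficients of $\mF$,
multiplied on both sides by diagonal matrices of monomials
(Definition~\ref{def:F}). We prove \eqref{eq:RT} with $64td$ in place of
$Ct^2dd_p^4$; this is Theorem~\ref{thm:general}.

\paragraph{Analyzing concentration.}
For scalar polynomials in random signs, moment bounds come from Bonami's
hypercontractive inequality~\cite{Bon70}, which is proved by treating one sign
and inducting on $n$. The usual matrix analogue of the one-sign inequality, due
to Ball, Carlen and Lieb~\cite{BCL94}, compares $\mA\pm\mB$ with the two
\emph{numbers} $\norm{\mA}_{2t}$ and $\norm{\mB}_{2t}$. Iterating it
(cf.~\cite{BRW08}) gives bounds in terms of the norms of the individual
coefficients. These do not see how the coefficients are placed relative to one
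another, which is the information that \eqref{eq:RT} retains.

We keep Bonami's induction, but compare $\mA\pm\mB$ with a larger
\emph{matrix}. With $\rho=\sqrt{t-1/2}$, Lemma~\ref{lem:two-point} states that
\[
\EE_\eps\sch{\mA+\eps\mB}~\le~
\sch{\begin{bmatrix}\mA&\rho\mB\\ \rho\mB&0\end{bmatrix}}.
\]
If $\mA$ and $\mB$ depend on further signs, then the matrix on the right is a
polynomial in those signs, so the inequality applies to it again.

\paragraph{A bound for Rademacher variables.}
Write a function $\mF:\{-1,1\}^n\to\RR^{\cI\times\cJ}$ as
$\mF(\eps)=\sum_{S\subseteq[n]}\hF(S)\eps^S$, where
$\eps^S=\prod_{i\in S}\eps_i$. Removing all $n$ signs leaves the block matrix
$\mL(\mF)$ whose block rows and block columns are indexed by subsets
$U,V\subseteq[n]$, with
\[
\mL(\mF)[U,V]~=~
\begin{cases}
\rho^{|U|+|V|}\,\hF(U\cup V)&\text{if }U\cap V=\emptyset,\\
0&\text{otherwise.}
\end{cases}
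\]

\begin{theorem}[Block hypercontractivity]\label{thm:block}
For every $\mF:\{-1,1\}^n\to\RR^{\cI\times\cJ}$ and every integer $t\ge1$,
\[
\EE\sch{\mF}~\le~\sch{\mL(\mF)}.
\]
\end{theorem}

The \emph{flattening} $\hF_{a,b}$ is the block matrix indexed by
$U\in\binom{[n]}{a}$ and $V\in\binom{[n]}{b}$ whose $(U,V)$ block is
$\hF(U\cup V)$ if $U\cap V=\emptyset$, and $0$ otherwise. It is the expected
matrix of partial derivatives denoted $\EE\mF_{a,b}$ in~\cite{RT23}. Cutting
$\mL(\mF)$ into flattenings gives the following form
of~\cite[Theorem~1.2]{RT23}, where the factor is $16td_p$.

\begin{theorem}[Rademacher bound]\label{thm:rademacher}
If $\mF:\{-1,1\}^n\to\RR^{\cI\times\cJ}$ has degree at most $d_p$, then for
every integer $t\ge1$,
\[
\EE\sch{\mF-\EE\mF}~\le~\sum_{1\le a+b\le d_p}(16t)^{(a+b)t}\,
\bigl\lVert\hF_{a,b}\bigr\rVert_{2t}^{2t}.
\]
\end{theorem}

\paragraph{Passing to general product distributions.}
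Most of the work in~\cite{RT23} goes into the non-Rademacher case. There, an
Efron-Stein step can return a variable that has already been differentiated,
and inner kernels are introduced to keep the recursion moving. We avoid this by
symmetrizing first. This attaches a random sign to each variable. We then fix
the variables and apply Theorem~\ref{thm:rademacher} to the signs alone.

\paragraph{Other related work.}
The shortest earlier route to bounds like \eqref{eq:RT} that we know is to
decouple the polynomial and then iterate a linear matrix inequality. Tulsiani
and Wu~\cite{TW25} do this with the matrix Rosenthal inequality. Bandeira,
Lucca, Nizi\'c-Nikolac and van Handel~\cite{BLNH25} do it for homogeneous
square-free polynomials with several linear inequalities, obtain lower bounds
and sharper spectral norm bounds as well, and trace the iteration back to
Haagerup and Pisier~\cite{HP93}. This route needs a decoupling theorem, a
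linear inequality such as the noncommutative Khintchine
inequality~\cite{LP86,LPP91}, and an induction through intermediate
flattenings for each homogeneous part. Lemma~\ref{lem:two-point} replaces all
three and handles all degrees at once. Its proof takes about half a page, and
the Khintchine inequality is a consequence (Section~\ref{sec:applications}).

We have not found Lemma~\ref{lem:two-point} or Theorem~\ref{thm:block} in the
literature, but the techniques around them are known. The induction is
Bonami's, and replacing one random summand at a time inside a trace function is
also how Tropp~\cite{Tro12} uses Lieb's concavity theorem. The proof of the
lemma is an interpolation of the kind familiar from Gaussian comparison.
Claim~\ref{claim:mean-value} is a special case of the mean value trace
inequality of Paulin, Mackey and Tropp~\cite{PMT16}; we include its proof.
Lemma~\ref{lem:sym} is a version of the standard symmetrization of degenerate
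$U$-statistics~\cite{She94,PG99}. The two off-diagonal blocks in our lemma
resemble the creation and annihilation parts of a random variable, which
Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPW26} use to bound
the spectral norm of Gaussian series. Kumar and Meka~\cite{KM26} recently gave a
short proof of the Ball--Carlen--Lieb inequality for exponents at least $3$.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:rademacher} proves
the two-point inequality and Theorems~\ref{thm:block} and~\ref{thm:rademacher}.
Section~\ref{sec:applications} records two special cases, which are not used
afterwards. Section~\ref{sec:general} states and proves the general theorem.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
Matrices are real, finite and written in boldface. The symbol $\eps$ denotes a
uniformly random sign or vector of signs. Throughout, $t\ge1$ is an integer and
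$\rho=\sqrt{t-1/2}$.

\subsubsection*{Multi-index notation}
For $\alpha\in\NN^n$, let $\supp(\alpha)=\{i:\alpha_i\neq0\}$,
$|\alpha|_0=|\supp(\alpha)|$, $|\alpha|_1=\sum_i\alpha_i$ and
$Z^\alpha=\prod_iZ_i^{\alpha_i}$. Sums, products and inequalities of
multi-indices are taken entrywise. The indicator vector of $U\subseteq[n]$ is
$1_U$.

\subsubsection*{Matrix analysis}
The Schatten norm is given by $\sch{\mM}=\tr(\mM\mM^\T)^t$, the operator norm is
$\norm{\mM}$, and the Hermitian dilation is
$\overline{\mM}=\left[\begin{smallmatrix}0&\mM\\ \mM^\T&0\end{smallmatrix}\right]$.
Apart from the spectral theorem, we need only the following textbook properties.

\begin{fact}\label{fact:schatten}
The function $\norm{\cdot}_{2t}$ is a norm. It is unchanged by permuting rows or
columns and by adding zero rows or columns. Moreover,
$\norm{\mP\mM\mQ}_{2t}\le\norm{\mP}\norm{\mM}_{2t}\norm{\mQ}$ and
$\sch{\overline{\mM}}=2\sch{\mM}$.
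\end{fact}

\section{The basic bound for Rademacher random variables}\label{sec:rademacher}

Both theorems of the introduction follow from the case of a single sign.

\begin{lemma}[Two-point inequality]\label{lem:two-point}
For any matrices $\mA,\mB$ of the same dimensions,
\[
\frac12\left(\sch{\mA+\mB}+\sch{\mA-\mB}\right)~\le~
\sch{\begin{bmatrix}\mA&\rho\mB\\ \rho\mB&0\end{bmatrix}}.
\]
\end{lemma}

We deduce the theorems first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We induct on $n$, for matrices of all dimensions. If $n=0$ then $\mL(\mF)=\mF$.
Otherwise, write $\mF=\mA+\eps_n\mB$, where $\mA$ and $\mB$ are functions of
$\eps_1,\dots,\eps_{n-1}$, and put
\[
\mF'=\begin{bmatrix}\mA&\rho\mB\\ \rho\mB&0\end{bmatrix},
\qquad\text{so that}\qquad
\widehat{\mF'}(S)=\begin{bmatrix}\hF(S)&\rho\hF(S\cup\{n\})\\
\rho\hF(S\cup\{n\})&0\end{bmatrix}
\quad\text{for }S\subseteq[n-1].
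\]
Lemma~\ref{lem:two-point}, applied for each value of $\eps_1,\dots,\eps_{n-1}$,
and the induction hypothesis give
\[
\EE\sch{\mF}~\le~\EE\sch{\mF'}~\le~\sch{\mL(\mF')}.
\]
For $U,V\subseteq[n-1]$, the block $\mL(\mF')[U,V]$ consists of the four blocks
of $\mL(\mF)$ in rows $U,\,U\cup\{n\}$ and columns $V,\,V\cup\{n\}$. Hence
$\mL(\mF')$ is $\mL(\mF)$ with its rows and columns permuted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rademacher}]
Subtracting $\EE\mF$ changes only the coefficient $\hF(\emptyset)$. So
$\mL(\mF-\EE\mF)$ is the sum of the matrices $\rho^{a+b}\hF_{a,b}$, padded with
zeros, over $1\le a+b\le d_p$. By the triangle inequality,
\[
\norm{\mL(\mF-\EE\mF)}_{2t}~\le~\sum_{1\le a+b\le d_p}
4^{-(a+b)}\cdot(4\rho)^{a+b}\bigl\lVert\hF_{a,b}\bigr\rVert_{2t}.
\]
The weights $4^{-(a+b)}$ add up to at most $\sum_{k\ge1}(k+1)4^{-k}=7/9<1$.
Therefore the right side is at most the largest of the numbers
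$(4\rho)^{a+b}\lVert\hF_{a,b}\rVert_{2t}$. Raise this to the power $2t$, bound
the maximum by the sum, and use Theorem~\ref{thm:block} and $(4\rho)^2\le16t$.
\end{proof}

To prove the lemma, we move $\mB$ continuously from the off-diagonal blocks to
the top left block, and check that the trace moment does not increase.

\begin{proof}[Proof of Lemma~\ref{lem:two-point}]
We may assume that $\mA$ and $\mB$ are symmetric. Indeed, replacing them by
$\overline{\mA}$ and $\overline{\mB}$ doubles both sides, because
$\left[\begin{smallmatrix}\overline{\mA}&\rho\overline{\mB}\\
\rho\overline{\mB}&0\end{smallmatrix}\right]$ becomes the dilation of
$\left[\begin{smallmatrix}\mA&\rho\mB\\ \rho\mB&0\end{smallmatrix}\right]$ when
its two middle block rows and two middle block columns are exchanged.

For $\theta\in[0,\pi/2]$, define
\[
\mH_\pm=\begin{bmatrix}\mA\pm\sin\theta\,\mB&\rho\cos\theta\,\mB\\
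\rho\cos\theta\,\mB&0\end{bmatrix},
\qquad
h(\theta)=\tr\mH_+^{2t}+\tr\mH_-^{2t}.
\]
The lemma says that $h(\pi/2)\le h(0)$, so it suffices to show $h'\le0$. Let
\[
\mC=\begin{bmatrix}\mB&0\\0&0\end{bmatrix},\qquad
\mJ=\begin{bmatrix}0&0\\ \mB&0\end{bmatrix},\qquad
T=\tr\left[\mC^2\left(\mH_+^{2t-2}+\mH_-^{2t-2}\right)\right].
\]
The derivative of $\mH_\pm$ is $\pm\cos\theta\,\mC-\rho\sin\theta\,(\mJ+\mJ^\T)$.
Since $\mH_\pm$ is symmetric, $\mJ$ and $\mJ^\T$ contribute equally to the
derivative of the trace, and so
\begin{equation}\label{eq:derivative}
\frac{h'(\theta)}{2t}~=~
\cos\theta\,\tr\left[\mC\left(\mH_+^{2t-1}-\mH_-^{2t-1}\right)\right]
-2\rho\sin\theta\,\tr\left[\left(\mH_+^{2t-1}+\mH_-^{2t-1}\right)\mJ\right].
\end{equation}
The bottom right block of $\mH_\pm$ is zero, which gives
$\mH_\pm\mJ=\rho\cos\theta\,\mC^2$. Thus the second trace in
\eqref{eq:derivative} equals $\rho\cos\theta\cdot T$. For the first trace we use
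the following claim, proved below.

\begin{claim}\label{claim:mean-value}
Let $\mP,\mQ,\mC$ be symmetric matrices with $\mP-\mQ=2s\,\mC$ for some $s\ge0$.
For every even $m\ge0$,
\[
\tr\left[\mC\left(\mP^{m+1}-\mQ^{m+1}\right)\right]~\le~
(m+1)\,s\,\tr\left[\mC^2\left(\mP^m+\mQ^m\right)\right].
\]
\end{claim}

As $\mH_+-\mH_-=2\sin\theta\,\mC$, the claim with $m=2t-2$ bounds the first
trace by $(2t-1)\sin\theta\cdot T$. Altogether,
\[
\frac{h'(\theta)}{2t}~\le~\left(2t-1-2\rho^2\right)\sin\theta\cos\theta\cdot T
~=~0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:mean-value}]
Take orthonormal eigenbases with $\mP u_k=\lambda_ku_k$ and $\mQ v_l=\mu_lv_l$.
Since $m$ is even, the weighted AM-GM inequality gives
$\sum_{j=0}^m\lambda^j\mu^{m-j}\le\frac{m+1}2(\lambda^m+\mu^m)$ for all real
$\lambda,\mu$. From
$\mP^{m+1}-\mQ^{m+1}=2s\sum_{j=0}^m\mP^j\mC\mQ^{m-j}$ we get
\[
\tr\left[\mC\left(\mP^{m+1}-\mQ^{m+1}\right)\right]
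=2s\sum_{k,l}(u_k^\T\mC v_l)^2\sum_{j=0}^m\lambda_k^j\mu_l^{m-j}
\le(m+1)\,s\sum_{k,l}(u_k^\T\mC v_l)^2\left(\lambda_k^m+\mu_l^m\right).
\]
The last sum is $\tr[\mC^2\mP^m]+\tr[\mC^2\mQ^m]$.
\end{proof}

\begin{remark}
The value of $\rho$ is the smallest possible. For the scalars $\mA=1$ and
$\mB=x$, the two sides of Lemma~\ref{lem:two-point} are
$1+t(2t-1)x^2+O(x^4)$ and $1+2t\rho^2x^2+O(x^4)$.
\end{remark}

\section{Applications}\label{sec:applications}

The bounds of~\cite{RT23} for tensor networks and for dense and sparse graph
matrices use the two moment theorems only through their statements, so we do not
repeat them. We note instead that Theorem~\ref{thm:block} contains two classical
inequalities.

\subsection{Scalar polynomials}
Let $f:\{-1,1\}^n\to\RR$. A set $S$ can be written as an ordered disjoint union
$U\cup V$ in $2^{|S|}$ ways, and $2\rho^2=2t-1$. Bounding $\norm{\mL(f)}_{2t}$
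by the Frobenius norm therefore gives
\[
\left(\EE f^{2t}\right)^{1/t}~\le~\sum_{S\subseteq[n]}(2t-1)^{|S|}\widehat f(S)^2.
\]
This is Bonami's $(2,2t)$-hypercontractive inequality, with its sharp constant.

\subsection{Linear matrix functions}
Let $\mF=\sum_i\eps_i\mA_i$. The only nonzero blocks of $\mL(\mF)$ are the
matrices $\rho\mA_i$, in positions $(\emptyset,\{i\})$ and $(\{i\},\emptyset)$.
Hence
\[
\EE\Bigl\lVert\sum_i\eps_i\mA_i\Bigr\rVert_{2t}^{2t}~\le~
\left(t-\tfrac12\right)^t\left(\tr\Bigl(\sum_i\mA_i\mA_i^\T\Bigr)^t
+\tr\Bigl(\sum_i\mA_i^\T\mA_i\Bigr)^t\right),
\]
which is the upper noncommutative Khintchine inequality for even exponents.

\section{The general bound for product distributions}\label{sec:general}

Let $Z_1,\dots,Z_n$ be independent real random variables with finite moments,
not necessarily identically distributed. Let $\mF\in\RR[Z]^{\cI\times\cJ}$ have
entries of total degree at most $d_p$ and of degree at most $d$ in each
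variable, and put $\mX=\mF-\EE\mF$. We first recall the objects defined
in~\cite[Section~6]{RT23}.

The centered monomials are
$\chi_\alpha(Z)=\prod_{i\in\supp(\alpha)}(Z_i^{\alpha_i}-\EE Z_i^{\alpha_i})$.
Substituting $Z_i^l=(Z_i^l-\EE Z_i^l)+\EE Z_i^l$ in each monomial of $\mF$ gives
the expansion
\[
\mX~=~\sum_{\alpha\neq0}\hX(\alpha)\,\chi_\alpha(Z).
\]
The matrices $\hX(\alpha)$ are deterministic, and they vanish unless
$|\alpha|_1\le d_p$ and $\max_i\alpha_i\le d$. We set $\hX(0)=0$.

\begin{definition}[Matrices $\mG_{a+b,a,b}$ and $\mF_{a+b,a,b}$]\label{def:F}
Let $\cK$ be the set of pairs $(\alpha,\gamma)\in\NN^n\times\{0,1\}^n$ with
$|\alpha|_1\le d_p$ and $\gamma\le\alpha$. Let $\mD_1$ and $\mD_2$ be the
diagonal matrices indexed by $\cI\times\cK$ and $\cJ\times\cK$ whose diagonal
entry at $(\cdot,\alpha,\gamma)$ is
$\sqrt{\EE[Z^{2\alpha\cdot(1-\gamma)}]}\,Z^{\alpha\cdot\gamma}$. For $a,b\ge0$
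with $a+b\ge1$, put
\[
\mG_{a+b,a,b}[(I,\alpha_1,\gamma_1),(J,\alpha_2,\gamma_2)]=
\begin{cases}
\hX(\alpha_1+\alpha_2)[I,J]&\text{if }|\alpha_1|_0=a,\ |\alpha_2|_0=b,\
\alpha_1\cdot\alpha_2=0,\\
0&\text{otherwise,}
\end{cases}
\]
and $\mF_{a+b,a,b}=\mD_1\mG_{a+b,a,b}\mD_2$.
\end{definition}

\begin{remark}
In~\cite{RT23} the first case reads $\nabla_{\alpha_1+\alpha_2}\mX_{a+b}[I,J]$.
There $\mX_k=\sum_{|\beta|_0=k}\hX(\beta)\chi_\beta$, and $\nabla_\alpha$ sends
$\chi_\beta$ to $\chi_{\beta-\alpha}$ if $\beta$ agrees with $\alpha$ on
$\supp(\alpha)$, and to $0$ otherwise. When $|\alpha|_0=k$, only the term
$\beta=\alpha$ survives, so the two definitions coincide.
\end{remark}

\begin{theorem}[General bound]\label{thm:general}
For $Z$ and $\mF$ as above and every integer $t\ge1$,
\[
\EE\sch{\mF-\EE\mF}~\le~\sum_{a,b\ge0,\ a+b\ge1}(64td)^{(a+b)t}\,
\EE\sch{\mF_{a+b,a,b}}.
\]
In particular, \eqref{eq:RT} holds with $C=64$.
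\end{theorem}

For the proof, we group the uncentered monomials by their supports. For
$S\subseteq[n]$, let
\[
\mP_S(Z)~=~\sum_{\supp(\alpha)=S}\hX(\alpha)Z^\alpha,
\]
so that $\mP_\emptyset=0$. Let $\mM_{a,b}(Z)$ be the block matrix indexed by
$U\in\binom{[n]}{a}$ and $V\in\binom{[n]}{b}$ whose $(U,V)$ block is
$\mP_{U\cup V}(Z)$ if $U\cap V=\emptyset$, and $0$ otherwise. The first lemma
below introduces random signs, and the second translates $\mM_{a,b}$ into the
notation of Definition~\ref{def:F}.

\begin{lemma}\label{lem:sym}
If $\eps\in\{-1,1\}^n$ is uniform and independent of $Z$, then
\[
\EE\sch{\mX}~\le~
\EE\Bigl\lVert\sum_{S\subseteq[n]}2^{|S|}\mP_S(Z)\,\eps^S\Bigr\rVert_{2t}^{2t}.
\]
\end{lemma}

\begin{lemma}\label{lem:merge}
For $a+b\ge1$ and every value of $Z$, we have
$\norm{\mM_{a,b}}_{2t}\le d^{(a+b)/2}\norm{\mF_{a+b,a,b}}_{2t}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
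Fix $Z$. As a function of $\eps$, the sum in Lemma~\ref{lem:sym} has mean zero
and flattenings $2^{a+b}\mM_{a,b}(Z)$. Apply Theorem~\ref{thm:rademacher} to it,
average over $Z$, and use Lemma~\ref{lem:merge}:
\[
\EE\sch{\mX}~\le~\sum_{a+b\ge1}(64t)^{(a+b)t}\,\EE\sch{\mM_{a,b}}
~\le~\sum_{a+b\ge1}(64td)^{(a+b)t}\,\EE\sch{\mF_{a+b,a,b}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
Let $\widetilde Z$ be a copy of $Z$ independent of $(Z,\eps)$. Put $W_i=Z_i$ if
$\eps_i=1$, and $W_i=\widetilde Z_i$ otherwise. For each value of $\eps$, the
vector $W$ has the law of $Z$, so $(\eps,W)$ has the law of $(\eps,Z)$. Given
$Z$, the pairs $(\eps_i,W_i)$ are independent and satisfy
$\EE[2\eps_iW_i^l\mid Z]=Z_i^l-\EE Z_i^l$. Multiplying over $i\in\supp(\alpha)$
and summing over $\alpha$, we obtain
\[
\chi_\alpha(Z)=\EE\left[2^{|\alpha|_0}\eps^{\supp(\alpha)}W^\alpha\,\middle|\,Z\right]
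\qquad\text{and}\qquad
\mX=\EE\Bigl[\sum_S2^{|S|}\mP_S(W)\,\eps^S\Bigm|Z\Bigr].
\]
The lemma follows from Jensen's inequality for the convex function
$\sch{\cdot}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
For $U\subseteq[n]$, let $\cA_U$ be the set of $\alpha\in\NN^n$ with
$\supp(\alpha)=U$, $\max_i\alpha_i\le d$ and $|\alpha|_1\le d_p$. Then
$|\cA_U|\le d^{|U|}$. Let $\mR_1$ be the $0/1$ matrix with rows
$\cI\times\binom{[n]}{a}$ and columns $\cI\times\cK$ whose row $(I,U)$ has ones
exactly in the columns $(I,\alpha,1_U)$ with $\alpha\in\cA_U$. Its rows have
disjoint supports of size at most $d^a$, so $\norm{\mR_1}\le d^{a/2}$. Define
$\mR_2$ in the same way from $\cJ$ and $b$, so that $\norm{\mR_2}\le d^{b/2}$.

The diagonal entry of $\mD_1$ or $\mD_2$ at $(\cdot,\alpha,1_{\supp(\alpha)})$
is $Z^\alpha$. Hence the $(U,V)$ block of $\mR_1\mF_{a+b,a,b}\mR_2^\T$ is zero
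if $U\cap V\neq\emptyset$, and otherwise equals
\[
\sum_{\alpha_1\in\cA_U}\sum_{\alpha_2\in\cA_V}
\hX(\alpha_1+\alpha_2)Z^{\alpha_1+\alpha_2}~=~\mP_{U\cup V}(Z).
\]
The equality holds because each $\alpha$ with support $U\cup V$ and
$\hX(\alpha)\neq0$ is, in exactly one way, the sum of an element of $\cA_U$ and
an element of $\cA_V$. Thus $\mM_{a,b}=\mR_1\mF_{a+b,a,b}\mR_2^\T$, and
Fact~\ref{fact:schatten} gives the bound.
\end{proof}

\end{document}
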